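\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\prop}{\operatorname{prop}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
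\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\wt}{\widetilde}

\title{A direct proof of the product formulas for localized signature
and higher rho invariant of fibered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $K$-homology class of the signature operator on a fibered manifold is
the product of a class on the base and a class along the fibers. The same
holds for the higher rho invariant of a fiberwise homotopy equivalence.
These formulas are due to Liu and Wang. We give one direct proof of both,
integrally and in all dimensions. When the base is stretched, the operators
on the total space acquire a symbol, which is an exact tensor product. The
symbol map is an isomorphism on $K$-theory, and the class of the symbol is
computed from a few commutation relations. No Mayer--Vietoris argument is
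needed, and product manifolds need no separate treatment.
\end{abstract}

\section{Introduction}

Let $F\to E\to B$ be a smooth fiber bundle of closed connected oriented
manifolds, with $E$ oriented by the base followed by the fiber. Chern,
Hirzebruch and Serre \cite{CHS} proved that $\sgn(E)=\sgn(B)\sgn(F)$ when
$\pi_1(B)$ acts trivially on the real cohomology of $F$.

The signature has two refinements that see the fundamental group. If $\wt M$
is a Galois $G$-covering of a closed oriented manifold $M$, the signature
operator has a class $[D^{sgn}_M]$ in the $K$-theory of Yu's localization
algebra $C^*_L(\wt M)^G$. An orientation-preserving homotopy equivalence
$f:M'\to M$ has a higher rho invariant $\rho(f)$ in the $K$-theory of the
obstruction algebra $C^*_{L,0}(\wt M)^G$; see \cite{HR3,WXY}.

Liu and Wang \cite{LW} extended the product formula to both invariants. Put
$G=\pi_1(E)$, $H=\pi_1(B)$, $m=\dim B$ and $n=\dim F$, and let $\wt E$,
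$\wt B$ be the universal coverings. They introduced family versions
$[D^{sgn}_{E,B}]$ and $\rho(f;B)$ of the two invariants, and product maps
\begin{align*}
\phi&:K_m(C^*_L(\wt B)^H)\otimes K_n(C^*_L(\wt E,\wt B)^G)
 \to K_{m+n}(C^*_L(\wt E)^G),\\
\phi_0&:K_m(C^*_L(\wt B)^H)\otimes K_n(C^*_{L,0}(\wt E,\wt B)^G)
 \to K_{m+n}(C^*_{L,0}(\wt E)^G).
\end{align*}
Set $k_{mn}=1$ if $mn$ is even and $k_{mn}=2$ if $mn$ is odd. Their main
results are the following.

\begin{theorem}\label{thm:1}
In $K_{m+n}(C^*_L(\wt E)^G)$,
\[k_{mn}\cdot\phi\big([D^{sgn}_B]\otimes[D^{sgn}_{E,B}]\big)=[D^{sgn}_E].\]
\end{theorem}

\begin{theorem}\label{thm:2}
Let $F'\to E'\to B$ be a second such bundle, and let $f:E'\to E$ be a smooth
orientation-preserving fiberwise homotopy equivalence. In
$K_{m+n}(C^*_{L,0}(\wt E)^G)$,
\[k_{mn}\cdot\phi_0\big([D^{sgn}_B]\otimes\rho(f;B)\big)=\rho(f).\]
\end{theorem}

When $m$ and $n$ are both odd, the sign of the product depends on a choice of
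Bott generator, which \cite{LW} leaves implicit. We show that one fixed
choice works for all bundles. The other choice would make
Theorem~\ref{thm:1} false for the torus $S^1\times S^1\to S^1$, whose
signature class has infinite order.

The proof in \cite{LW} first treats product manifolds. Two parity cases are
handled by homotopies of operators, and the other two by crossing with
$\mathbb R$ and applying a product formula of \cite{WXY}. It then sets up a
Mayer--Vietoris sequence for an auxiliary algebra and argues by induction
over the skeleta of $B$. Comparing classes in this way is delicate, because a
$K$-theory class can vanish on two open sets without vanishing on their
union.

We compare operators instead. An identity between operators of small
propagation can be checked near each point of $B$, by freezing coefficients.
This gives a $C^*$-algebra $\cR$ and homomorphisms
\[
C^*_L(\wt B)^H\otimes C^*_L(\wt E,\wt B)^G
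\xleftarrow{\ q\ }\cR\xrightarrow{\ \Delta\ }C^*_L(\wt E)^G
\]
such that $q_*$ is invertible and $\phi$ is the external product followed by
$\Delta_*q_*^{-1}$. The de Rham operators of the metrics $s\,g^B+t\,g^V$
define one class in $K_*(\cR)$. Its image under $\Delta_*$ is the invariant
of the total space. Its image under $q_*$ is $k_{mn}$ times the external
product, by a short algebraic computation. The same argument gives both
theorems, and it uses no result of \cite{LW} and no earlier product formula
for signatures.

For product manifolds, formulas of this kind are due to Wahl \cite{Wahl10}
for higher signatures, and to Siegel \cite{Siegel}, Xie and Yu \cite{XY},
Zeidler \cite{Zeidler}, Zenobi \cite{Zen17,Zen19} and Weinberger, Xie and Yu
\cite{WXY} for rho invariants. For the factor $2$, see also Higson and Roe
\cite{HR2} and Rosenberg and Weinberger \cite{RW}. Kaad and van Suijlekom
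\cite{KvS} factorize the Dirac operator of a Riemannian submersion, and
Zenobi \cite{Zen22} proves a product formula for rho classes of positive
scalar curvature metrics on foliated bundles.

Several of our tools are borrowed. Stretching the base is the adiabatic limit
of \cite{BC}, and its use here, in a two-parameter algebra, is an idea of
\cite{LW}. The diagram above is modeled on Connes's tangent groupoid
\cite{Connes}. The passage from local to global is a form of Simonenko's
local principle \cite{Sim}, and the Eilenberg swindle is the usual one for
localization algebras \cite{Yu,QR}. Computing secondary products by
functional calculus follows Zeidler \cite{Zeidler}, and the spectral flow is
that of Wahl \cite{Wahl07}.

Section~\ref{sec:prelim} fixes notation and collects general facts of
$K$-theory. Section~\ref{sec:inv} puts the two invariants in a common form.
Section~\ref{sec:prod} contains the algebraic computation.
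Section~\ref{sec:fiber} constructs the product maps and proves
Theorems~\ref{thm:1} and~\ref{thm:2}.

\section{Preliminary}\label{sec:prelim}

This section contains nothing specific to signatures or to fiber bundles.

\subsection{Geometric $C^*$-algebras}

Let $X$ be a Galois $G$-covering of a closed Riemannian manifold. The Roe
algebra $C^*(X)^G$ is the closure of the $G$-invariant locally compact
operators of finite propagation. The algebra $C^*_L(X)^G$ is the closure of
the bounded uniformly continuous functions $[1,\infty)\to C^*(X)^G$ whose
propagation tends to $0$. Its ideal $C^*_{L,0}(X)^G$ consists of the
functions that vanish at $1$. As usual, these algebras and their family
versions are formed on whichever module carries the operators at hand, and
enlarging the module does not change their $K$-theory.

An algebra of families of operators is represented on the direct sum over all
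values of the parameters. Thus ``invertible'' for a family means uniformly
invertible. Tensor products are spatial. Put
\[\lambda(t)=\min(t-1,1).\]
A \emph{path algebra} $\cA$ is a $C^*$-algebra of uniformly continuous
functions of $t\in[1,\infty)$ with $\lambda\cA\subset\cA$. Its ideal $\cA_0$
of functions vanishing at $t=1$ is the closure of $\lambda\cA$. In particular
$(\cB\otimes\cA)_0=\cB\otimes\cA_0$ for every $C^*$-algebra $\cB$.

\subsection{Index and spectral flow}

Let $\cA\subset B(\cH)$ be a $C^*$-algebra, and let $\cM$ be the algebra of
its \emph{multipliers}, the $T\in B(\cH)$ with $T\cA+\cA T\subset\cA$. An
\emph{operator over} $\cA$ is a self-adjoint operator $P$ with
$(P+i)^{-1}\in\cA$. Equivalently, $h(P)\in\cA$ for all $h\in C_0(\mathbb R)$.
By the Neumann series, adding a self-adjoint multiplier preserves this
property. We call $P$ \emph{graded} if it anticommutes with a given symmetry
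(self-adjoint unitary) $\gamma_P\in\cM$. We also allow operators over a
corner $e\cA e$, where $e\in\cM$ is a projection.

We use two standard facts \cite{BJ,HG}.
\begin{enumerate}
\item $P$ has an index $\Ind P$, in $K_0(\cA)$ if $P$ is graded and in
$K_1(\cA)$ otherwise. It is the usual boundary class of the bounded transform
$P(1+P^2)^{-1/2}$, and it depends only on the resolvent and the grading. It
is natural and additive. It is invariant under norm homotopy of resolvents
and under unitary equivalences implemented by multipliers. For ungraded $P$,
$\Ind(-P)=-\Ind P$.
\item Let $P$ be an operator over $\cB$ and $Q$ an operator over $\cA$. With
the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, put
\[
P\#Q=\begin{cases}
P\otimes1+\gamma_P\otimes Q&\text{if $P$ is graded},\\
P\otimes\gamma_Q+1\otimes Q&\text{if only $Q$ is graded},\\
\sigma_3\otimes P\otimes1+\sigma_1\otimes1\otimes Q&\text{if neither is graded}.
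\end{cases}
\]
Grade it by $\gamma_P\otimes\gamma_Q$ if both are graded, and by $\sigma_2$
if neither is. Then $P\#Q$ is an operator over (matrices over)
$\cB\otimes\cA$. Its index is the external product $\Ind P\times\Ind Q$, up
to a sign that depends only on which factors are graded.
\end{enumerate}

\begin{definition}
A \emph{pair of parity $n$} consists of invertible operators $A_+,A_-$ over
$\cA$ that differ by a multiplier. They are ungraded if $n$ is even, and have
a common grading $\gamma$ if $n$ is odd. Put
\[A_r=(1-r)A_-+rA_+,\qquad w=r(1-r).\]
The $A_r$ are uniformly invertible near the zeros of $w$, so
$r\mapsto A_r/w$ is an operator over $C_0((0,1),\cA)$. Its index is the
\emph{spectral flow}
\[\sfl(A_+,A_-)\in K_{n+1}(C_0((0,1),\cA))\cong K_n(\cA).\]
Over a path algebra, a pair of families with $A_+(1)=A_-(1)$ is called
\emph{relative}. For such a pair we use $w=r(1-r)\lambda(t)$, and obtain a
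class in $K_n(\cA_0)$.
\end{definition}

Exchanging $A_+$ and $A_-$ changes the sign of the spectral flow. The next
two lemmas hold for relative pairs too, with $\cA_0$ in place of $\cA$ and
the same proofs.

\begin{lemma}\label{lem:sfprod}
If $P$ is an operator over $\cB$, then $(P\#A_+,P\#A_-)$ is a pair and
\[\sfl(P\#A_+,P\#A_-)=\varepsilon_{mn}\,\Ind P\times\sfl(A_+,A_-).\]
Here $m$ is the degree of $\Ind P$, the sign $\varepsilon_{mn}$ depends only
on the parities of $m$ and $n$, and $\varepsilon_{0n}=1$.
\end{lemma}

\begin{proof}
We have $(P\#Q)^2=P^2\otimes1+1\otimes Q^2$, so $P\#A_\pm$ is invertible. By
the same identity, the resolvents of
\[(w^{-\theta}P)\#(w^{-1}A_r),\qquad 0\le\theta\le1,\]
tend to $0$ uniformly as $w\to0$, and are uniformly continuous in $\theta$
where $w$ is bounded below. This is a homotopy from $P\#(A_r/w)$ to
$(P\#A_r)/w$. Now use fact 2, and the fact that external products commute
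with suspension up to a universal sign. Taking $P=0$ and $\gamma_P=1$ on
$\mathbb C$ gives $\varepsilon_{0n}=1$.
\end{proof}

The signature invariants are defined in \cite{HR1,LW} by the formulas in the
next lemma. It is the familiar identification of spectral flow with a
relative index (cf.\ \cite{Wahl07}); we include the proof. Write $P_+(A)$ for
the positive spectral projection of $A$.

\begin{lemma}\label{lem:HR}
Suppose that $A_\pm$ differ by multipliers from an operator $D$ whose bounded
transform is a multiplier. With the signs of the two suspension isomorphisms
suitably fixed,
\[
\sfl(A_+,A_-)=\begin{cases}
[P_+(A_+)]-[P_+(A_-)]&\text{if $n$ is even},\\
[A_+A_-^{-1}|_{\gamma=1}]&\text{if $n$ is odd}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $F_r=A_r(w^2+A_r^2)^{-1/2}$ be the bounded transform of $A_r/w$, so that
$F_0=\sgn A_-$ and $F_1=\sgn A_+$. It differs from the bounded transform of
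$A_r$ by a $C_0$-function of $A_r$. The resolvent identity and the formula
\[
\frac{\xi}{\sqrt{1+\xi^2}}
=\frac2\pi\int_0^\infty\operatorname{Re}\big(\xi+i\sqrt{1+\mu^2}\big)^{-1}\,d\mu
\]
then show that $F_r\in\cM$, and that $F_r-F_0$ is a continuous path in $\cA$
which lies in the closure of $B(\cH)A_-^{-1}$.

The paths $[0,1]\to\cM$ that are constant modulo $\cA$ form an extension of
$\cM\oplus_{\cM/\cA}\cM$ by $C_0((0,1),\cA)$. The $K$-theory of the quotient
is $K_*(\cM)\oplus K_*(\cA)$, with $\cM$ embedded diagonally. The boundary
map is zero on the first summand and is the suspension isomorphism on the
second. If $n$ is even, the path $(1+F_r)/2$ lifts the projection
$(P_+(A_-),P_+(A_+))$. If $n$ is odd, the path $F_rF_0$ lifts the unitary
$(1,F_1F_0)$ on the subspace $\gamma=1$. In each case the boundary class is
the index of $A_r/w$, up to a universal sign. This proves the even case, and
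gives $[F_1F_0|_{\gamma=1}]$ in the odd case.

Finally, consider the path in $1+\cA$
\[
(1-\theta)F_1F_0+\theta A_+A_-^{-1}
=F_1\big((1-\theta)|A_-|+\theta|A_+|\big)A_-^{-1}.
\]
The operator $|A_+|-|A_-|=F_1(A_+-A_-)+(F_1-F_0)A_-$ has relative bound $0$
with respect to $A_-$. So the middle factor is self-adjoint on the domain of
$A_-$, by the Kato--Rellich theorem. It is also bounded below by a positive
constant. Hence the path consists of invertibles.
\end{proof}

\section{Higher invariants of the signature operator}\label{sec:inv}

In this section we write $[D^{sgn}_M]$ and $\rho(f)$ in the following common
form.

\begin{definition}
A \emph{signature datum} $\fa=(D,\gamma,\Sigma,u)$ of parity $n$ over $\cA$
consists of
\begin{enumerate}
\item an operator $D$ over $\cA$, graded by $\gamma$;
\item a self-adjoint multiplier $\Sigma$ such that
$\gamma\Sigma=(-1)^n\Sigma\gamma$ and $D\pm\Sigma$ are invertible;
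\item a symmetry $u\in\cM$ that commutes with $D$ and $\gamma$.
\end{enumerate}
Its \emph{signature} is $\Sig\fa=\sfl(D+\Sigma,\,D-u\Sigma u)\in K_n(\cA)$.
The datum is \emph{relative} if this pair is, and then
$\Sig\fa\in K_n(\cA_0)$.
\end{definition}

Conjugation by $u$ carries $(D-\Sigma,\,D+u\Sigma u)$ to
$(D-u\Sigma u,\,D+\Sigma)$. Hence
\begin{equation}\label{eq:reverse}
\Sig(D,\gamma,-\Sigma,u)=-\Sig(D,\gamma,\Sigma,u).
\end{equation}

\subsection{$K$-homology class of signature operator}

Let $M$ be a closed oriented Riemannian $n$-manifold with a Galois
$G$-covering $\wt M$. On the $L^2$-forms of $\wt M$ put $D_M=d+d^*$, and on
$p$-forms put
\[\gamma_M=(-1)^p,\qquad S_M=i^{p(p-1)+[n/2]}*.\]
The symmetry $S_M$ anticommutes with $D_M$. Multiplying the metric by $t$
leaves $S_M$ unchanged and replaces $D_M$ by $t^{-1/2}D_M$, after the natural
unitary identification of the $L^2$-spaces. By ellipticity and finite
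propagation speed, $t^{-1/2}D_M$ is an operator over $C^*_L(\wt M)^G$ whose
bounded transform is a multiplier. The class $[D^{sgn}_M]$ is defined by
applying the formulas of Lemma~\ref{lem:HR} to $t^{-1/2}D_M\pm S_M$. Thus
\begin{equation}\label{eq:primary}
[D^{sgn}_M]=\Sig(t^{-1/2}D_M,\gamma_M,S_M,1).
\end{equation}

\subsection{Homotopy equivalence and higher rho invariant}

Let $f:M'\to M$ be a smooth orientation-preserving homotopy equivalence, and
let $\wt M'=f^*\wt M$. Forms on $\wt M'$ are an $\wt M$-module through $f$.
Put $D=D_{M'}\oplus D_M$, $\gamma=\gamma_{M'}\oplus\gamma_M$ and
$S=S_{M'}\oplus(-S_M)$.

Choose a submersion $(e,v)\mapsto f_v(e)$ from $M'\times\mathbb B^k$ to $M$
with $f_0=f$, where $\mathbb B^k$ is an open ball, and a function
$\psi\in C_c^\infty(\mathbb B^k)$ of integral $1$. The Hilsum--Skandalis
operator is $T=\int\wt f_v^{\,*}\,\psi(v)\,dv$, from forms on $\wt M$ to
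forms on $\wt M'$. Define a path ending at $\alpha(1)=S$ by
\begin{equation}\label{eq:alpha}
\alpha(l)=\begin{cases}
\begin{pmatrix}\sin(\pi l)\,TS_MT^*&\cos(\pi l)\,TS_M\\
\cos(\pi l)\,S_MT^*&-\sin(\pi l)\,S_M\end{pmatrix},&0\le l\le\frac12,\\[3ex]
\diag\big((2-2l)\,TS_MT^*+(2l-1)S_{M'},\ -S_M\big),&\frac12\le l\le1.
\end{cases}
\end{equation}
The definition of $\rho(f)$ rests on the following results of Hilsum and
Skandalis \cite{HS} and Higson and Roe \cite{HR1}; see also
\cite{Wahl13,LXY}. For all metrics and all choices above, $T$ is a bounded
$G$-invariant chain homotopy equivalence of finite propagation, and
\begin{equation}\label{eq:inv}
\tau D\pm\alpha(l)\ \text{ is invertible for each }\tau>0\text{ and }l\in[0,1].
\end{equation}

Let $u_\theta=\diag(e^{i\theta},1)$. The Higson--Roe path $S_f$ from $S$ to
$-S$ has three legs. It follows $\alpha$ backwards, then
$u_\theta\alpha(0)u_\theta^*$ for $0\le\theta\le\pi$, and then
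$-\alpha$.\footnote{In the arXiv version of \cite{LW} the middle leg is
printed as two pieces whose endpoints do not match. We use the path of
\cite{HR1} to which that formula refers; see also \cite[Section 3.3]{LXY}.}
Parametrize it by $[0,6]$. The class $\rho(f)\in K_n(C^*_{L,0}(\wt M)^G)$ is
defined by applying the formulas of Lemma~\ref{lem:HR} to the relative pair
that equals $(D+S,\,D+S_f(t-1))$ for $t\le7$, and $(t-6)^{-1/2}D\pm S$ for
$t\ge7$. It does not depend on the metrics or on $T$: metrics can be joined
by a path, and two choices of $T$ are chain homotopic and so can be joined
linearly.

\begin{lemma}\label{lem:rho}
With $u=\diag(-1,1)$, the datum $(t^{-1/2}D,\gamma,\alpha(\lambda(t)),u)$ is
relative, and its signature is $\rho(f)$.
\end{lemma}

\begin{proof}
It is relative because $\alpha(0)$ is off-diagonal. Consider the square of
operators
\[-u_{\theta-\pi}\,\alpha(l)\,u_{\theta-\pi}^*,\qquad
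(\theta,l)\in[0,\pi]\times[0,1].\]
They satisfy \eqref{eq:inv} in place of $\alpha(l)$, because $u_\theta$
commutes with $D$. The sides $l=0$ and $\theta=\pi$ are the last two legs of
$S_f$. The side $l=1$ is constant, and the side $\theta=0$ is $-u\alpha u$.
So we may replace the last two legs by $-u\alpha u$.

Now slide the common value of the pair at $t=1$ along the first leg, from
$D+S$ to $D+\alpha(0)$. The two members then run through $\alpha$ and
$-u\alpha u$, and we reparametrize so that they do so for $t\in[1,2]$.
Finally deform the scale $\max(1,t-6)$ linearly to $t$. By \eqref{eq:inv},
each step is a homotopy of relative pairs.
\end{proof}

\section{Product formula}\label{sec:prod}

In this section we compute the signature of a tensor product. Let
$\fb=(D_B,\gamma_B,S_B,1)$ be a datum of parity $m$ over $\cB$ in which $S_B$
is a symmetry that anticommutes with $D_B$. Let $\fa=(D,\gamma,\Sigma,u)$ be
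any datum of parity $n$ over $\cA$. Put $c=1$ if $mn$ is even and $c=i$ if
$mn$ is odd, and define $\fb\times\fa$ by
\begin{equation}\label{eq:tensor}
\begin{aligned}
D^\times&=D_B\otimes1+\gamma_B\otimes D,&\qquad\gamma^\times&=\gamma_B\otimes\gamma,\\
\Sigma^\times&=c\,S_B\otimes\Sigma\gamma^m,&u^\times&=1\otimes u.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:alg}
$\fb\times\fa$ is a datum of parity $m+n$ over $\cB\otimes\cA$, and
\[\Sig(\fb\times\fa)=k_{mn}\,\Sig\fb\times\Sig\fa.\]
If $\fa$ is relative, so is $\fb\times\fa$, and the formula holds in
$K_{m+n}(\cB\otimes\cA_0)$.
\end{proposition}

\begin{proof}
All the conditions on a datum are immediate except invertibility. That will
follow from Lemma~\ref{lem:sfprod} and the decompositions below. Put
\[\omega=c\,\gamma_BS_B\otimes\gamma^m,\qquad\text{so that}\qquad
\Sigma^\times=(\gamma_B\otimes\Sigma)\,\omega.\]
The unitary $\omega$ commutes with both terms of $D^\times$ and with
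$u^\times$, and
\[
\omega^2=(-1)^{m(n+1)},\qquad
\omega\,(\gamma_B\otimes\Sigma)=(-1)^{m(n+1)}(\gamma_B\otimes\Sigma)\,\omega.
\]
For $\nu=\pm1$, let $A^\nu$ be the pair $(D+\nu\Sigma,\,D-\nu u\Sigma u)$. By
\eqref{eq:reverse} its spectral flow is $\nu\Sig\fa$. Let $A^\times$ be the
pair associated with $\fb\times\fa$. If $m(n+1)$ is even, the eigenspaces of
$\omega$ reduce $A^\times$, and
\begin{equation}\label{eq:split}
A^\times=D_B\otimes1+\gamma_B\otimes A^\nu\qquad\text{on the eigenspace }\omega=\nu.
\end{equation}
We claim that there is a class $\eta\in K_m(\cB)$, depending only on $\fb$,
with
\begin{equation}\label{eq:eta}
\Sig(\fb\times\fa)=\varepsilon_{mn}k_{mn}\,\eta\times\Sig\fa.
\end{equation}

\paragraph{Even base.}
Let $P_\nu$ be the restriction of $D_B$ to the eigenspace $\gamma_BS_B=\nu$,
graded by $\gamma_B$. By \eqref{eq:split}, $A^\times$ is the direct sum of
the two pairs $P_\nu\#A^\nu$. Lemma~\ref{lem:sfprod} gives \eqref{eq:eta}
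with $\eta=\Ind P_{1}-\Ind P_{-1}$.

\paragraph{Odd base.}
The symmetry $i\gamma_BS_B$ commutes with $D_B$, and $\gamma_B$ exchanges its
eigenspaces. Let $P$ be the ungraded restriction of $D_B$ to the $+1$
eigenspace, and put $\eta=\Ind P$. Identifying the two eigenspaces by
$\gamma_B$, we have
\[i\gamma_BS_B=\sigma_3,\qquad\gamma_B=\sigma_1,\qquad S_B=-\sigma_2,\qquad
D_B=\sigma_3\otimes P.\]

If $n$ is odd, then $\omega=\sigma_3\otimes\gamma$. On the eigenspace
$\omega=\nu$ we have $\sigma_3=\nu\gamma$, so the factor $\mathbb C^2$ can be
dropped. This turns \eqref{eq:split} into
$\nu P\otimes\gamma+1\otimes A^\nu=(\nu P)\#A^\nu$. Each of the two
eigenspaces therefore contributes
$\varepsilon_{11}(\nu\eta)\times(\nu\Sig\fa)$. This gives \eqref{eq:eta} with
the factor $2$.

If $n$ is even, then $\omega^2=-1$ and $(1+\omega)/\sqrt2$ is unitary.
Conjugation by it fixes $D^\times$ and $u^\times$, and sends any $Y$ that
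anticommutes with $\omega$ to $\omega Y$. So it sends $\Sigma^\times$ to
$\gamma_B\otimes\Sigma$, and $\gamma^\times$ to $-S_B\otimes1=\sigma_2$. It
therefore carries the graded pair $A^\times$ to $P\#A^{1}$, which gives
\eqref{eq:eta}.

\medskip
To identify $\eta$, take for $\fa$ the even datum $(0,1,1,1)$ over
$\mathbb C$. Then $\Sig\fa=1$ and $\fb\times\fa=\fb$, so
$\eta=\varepsilon_{m0}\Sig\fb$. This proves the formula up to the sign
$\varepsilon_{mn}\varepsilon_{m0}$, which is $1$ if $m$ or $n$ is even. The
remaining sign $\varepsilon_{11}\varepsilon_{10}$ is a universal constant. We
choose the Bott generator in the product $K_1\otimes K_1\to K_0$ so that it
is $1$.
\end{proof}

\section{Product formula for fibered manifolds}\label{sec:fiber}

In this section we prove both theorems together. Let $Z=E$ for
Theorem~\ref{thm:1} and $Z=E'\sqcup E$ for Theorem~\ref{thm:2}. In either
case $Z$ is a bundle over $B$ with a fiberwise map to $E$, namely
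$\mathrm{id}$ or $f\sqcup\mathrm{id}$. Let $\wt Z$ be the pullback of
$\wt E$. Propagation is measured through the proper Lipschitz map
$\wt Z\to\wt E$. \emph{Propagation along $\wt B$} is measured through
$\wt Z\to\wt B$.

\subsection{Family algebras}

The group $\Gamma=\ker(G\to H)$ acts freely and cocompactly on the fibers
$\wt Z_x$ and $\wt F_x$ of $\wt Z$ and $\wt E$ over $x\in\wt B$. Choose a
metric $g^B$ on $B$, and a vertical metric $g^V$ and a horizontal
distribution on $Z$. Give $Z$ the metric $g^B+g^V$. Forms on $\wt Z$ then
have a horizontal and a vertical degree. Let $\cH_B$, $\cH_x$ and $\cH$ be
the spaces of $L^2$-forms on $\wt B$, $\wt Z_x$ and $\wt Z$, so that
\[\cH=\int^\oplus_{\wt B}\Lambda^*T^*_x\wt B\otimes\cH_x\,dx.\]

A \emph{chart at $x$} is the lift of a smooth local trivialization of $Z$,
together with a smooth degree-preserving isometric identification of the
vertical form bundles, both equal to the identity over $x$. We multiply by
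the square root of the Jacobian. A chart then gives unitaries
$\cH_y\cong\cH_x$ for $y$ in a neighborhood $U$ of $x$, and hence
$1_U\cH\cong1_U\cH_B\otimes\cH_x$. Two charts at $x$ differ by unitaries
$v_y$ on $\cH_x$ with
\begin{equation}\label{eq:charts}
\lim_{y\to x}\|(v_y-1)k\|=0\qquad\text{for all }k\in C^*(\wt F_x)^\Gamma.
\end{equation}
Indeed, this is clear when $k$ has a continuous kernel of finite propagation,
and such $k$ are dense.

The family Roe algebra $C^*(\wt E,\wt B)^G$ is the closure of the
$G$-invariant families $a_x\in C^*(\wt F_x)^\Gamma$ that have uniformly
finite propagation and are norm continuous in charts. The algebras
$C^*_L(\wt E,\wt B)^G$ and $C^*_{L,0}(\wt E,\wt B)^G$ are built from it as in
Section~\ref{sec:prelim}, with propagation tending to $0$ uniformly in $x$.
From now on
\[\cB=C^*_L(\wt B)^H,\qquad\cA=C^*_L(\wt E,\wt B)^G,\]
with parameters $s$ and $t$ respectively. An element $z\in\cB\otimes\cA$ is a
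family of operators $z_x(s,t)$ on $\cH_B\otimes\cH_x$.

\subsection{Product map of $K$-theory}

Form $C^*(\wt E)^G$ on $\cH\otimes\ell^2$, and regard $\cH$ as the first
summand. Let $\cW'$ be the $*$-algebra of bounded uniformly continuous
functions $W:[1,\infty)^2\to C^*(\wt E)^G$ such that
\begin{enumerate}
\item the propagation of $W(s,t)$ tends to $0$ as $\min(s,t)\to\infty$;
\item for each $t$, its propagation along $\wt B$ tends to $0$ as
$s\to\infty$.
\end{enumerate}
Let $\cW$ be its closure.

\begin{definition}
An element $W\in\cW$ has \emph{symbol} $z\in\cB\otimes\cA$ if, for every $t$,
every $x\in\wt B$ and every chart at $x$,
\begin{equation}\label{eq:symbol}
\inf_{U\ni x}\ \limsup_{s\to\infty}\big\|1_U\big(W(s,t)-z_x(s,t)\big)1_U\big\|=0.
\end{equation}
Here $U$ runs over the neighborhoods of $x$. Let $\cR$ be the set of all such
$(z,W)$. Define
\[q(z,W)=z,\qquad\Delta(z,W)=\big(t\mapsto W(t,t)\big)\in C^*_L(\wt E)^G.\]
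\end{definition}

No uniformity in $t$ or $x$ is required in \eqref{eq:symbol}.

\begin{lemma}\label{lem:R}
$\cR$ is a $C^*$-algebra, and both $q:\cR\to\cB\otimes\cA$ and
$q:\cR_0\to\cB\otimes\cA_0$ induce isomorphisms on $K$-theory.
\end{lemma}

\begin{proof}
If $U$ is relatively compact in an open set $U'$, then
$\|1_UW(s,t)(1-1_{U'})\|\to0$ as $s\to\infty$. The same holds for $z_x(s,t)$.
So \eqref{eq:symbol} is preserved by products. It is also preserved by sums,
adjoints and norm limits. Thus $\cR$ is a $C^*$-algebra, and a path algebra
in $t$. We show that $q$ is onto and that its kernel has zero $K$-theory.
Every step preserves vanishing at $t=1$, so it applies to $\cR_0$ too.

\paragraph{Surjectivity.}
Lift finitely many trivializations over small balls covering $B$. This gives
a $G$-invariant system of charts over open sets $U_j\subset\wt B$. Choose an
$H$-invariant system of real functions $\chi_j\in C_c^\infty(U_j)$ with
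$\sum\chi_j^2=1$. For $b\in\cB$ and $a\in\cA$ whose propagation tends to $0$,
put
\begin{equation}\label{eq:box}
W(s,t)=\sum_j\big(\chi_jb(s)\chi_j\otimes1\big)\,a(t),
\end{equation}
where the $j$-th tensor product is formed in the $j$-th chart.

Since $\sum\chi_j^2=1$, the norm is at most $\|b(s)\|\,\|a(t)\|$. So $W$ is
bounded and uniformly continuous. It is locally compact, because
$\chi_jb(s)\chi_j$ is compact and $a(t)$ is a norm continuous family of
locally compact operators. Its propagation is at most
$C(\prop b(s)+\prop a(t))$, and along $\wt B$ it is at most $\prop b(s)$.
Hence $W\in\cW'$.

In a chart at $x$, the $j$-th term is $v(\chi_jb(s)\chi_j\otimes1)v^*a(t)$,
with $v=(v_y)$ as in \eqref{eq:charts}. Compress it by $1_U$. By
\eqref{eq:charts} and the continuity of $a(t)$, we may replace $v^*a(t)$ by
$1\otimes a_x(t)$, then $v$ by $1$, and then $\chi_j$ by $\chi_j(x)$. The
errors tend to $0$ as $U$ shrinks, uniformly in $s$. Summing over the
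finitely many relevant $j$ shows that $W$ has symbol $b\otimes a$. So $q$ has
dense range and is therefore onto.

\paragraph{The kernel.}
Let $\cJ$ consist of the $W\in\cW$ with $\lim_{s\to\infty}\|W(s,t)\|=0$ for
each $t$. These have symbol $0$. Conversely, let $W$ have symbol $0$. Fix
$t$, $\epsilon>0$ and $W'\in\cW'$ with $\|W-W'\|<\epsilon$. The open sets $U$
with $\limsup_s\|1_UW'(s,t)1_U\|<2\epsilon$ form an $H$-invariant cover of
$\wt B$.

Since $\dim B=m$, we can partition $B$ into finitely many arbitrarily small
Borel sets of $m+1$ colors, so that sets of the same color have disjoint
closures. Lift them to sets $V_j\subset\wt B$. We may arrange that, for some
$\delta>0$, their $\delta$-neighborhoods $V_j'$ refine the cover and are
disjoint within each color. For large $s$ we have
$W'1_{V_j}=1_{V'_j}W'1_{V_j}$ for all $j$. Within one color these operators
have orthogonal domains and orthogonal ranges. Therefore
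\[\|W'(s,t)\|\le(m+1)\max_j\|1_{V'_j}W'(s,t)1_{V'_j}\|,\]
where the maximum is over finitely many $H$-orbits. It follows that
$\limsup_s\|W(s,t)\|\le(2m+3)\epsilon$. Thus $\ker q=\cJ$.

\paragraph{The swindle.}
The elements of $\cW'$ that vanish for large $s$, for each $t$, are dense in
$\cJ$. Indeed, approximate $W\in\cJ$ within $\epsilon$ by $W'\in\cW'$.
Multiply $W'(s,t)$ by a continuous cutoff function of its norm, equal to $0$
below $2\epsilon$ and to $1$ above $3\epsilon$. The result is such an
element, within $4\epsilon$ of $W$.

Identify $\ell^2$ with a countable sum of copies of itself. The formula
\[\beta(W)(s,t)=\bigoplus_{k\ge0}W(s+k,t)\]
preserves this dense subalgebra, so it defines an endomorphism of $\cJ$. By
uniform continuity, $\beta$ is homotopic to the same sum taken over $k\ge1$.
Hence $\beta_*=\mathrm{id}+\beta_*$, and $K_*(\cJ)=0$.
\end{proof}

The product maps are now given by
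\begin{equation}\label{eq:phi}
\phi(\eta\otimes\zeta)=\Delta_*q_*^{-1}(\eta\times\zeta),
\end{equation}
and by the same formula with $\cR_0$ for $\phi_0$. They plainly commute with
enlarging the modules.

\begin{remark}
These are the maps of \cite[Section 5]{LW}. There one starts from an almost
projection $e$, built from elementary tensors, that represents the external
product. Each $b\otimes a$ is replaced by the operator with kernel
$b(s)(x,x')\,a_{x'}(t)(y,y')$, read in local trivializations. This is
\eqref{eq:box}, with the trivializations left implicit. The propagation of
$b$ is taken so small that the resulting $W(s,t)$ is an almost projection,
say for $s\ge t+s_0$. The product is then the class of $t\mapsto W(t+s_0,t)$.
But $\big(e,\,W(\max(s,t+s_0),t)\big)$ is an almost projection over the
unitization of $\cR$, and its images under $q$ and $\Delta$ are $e$ and this
path. So that class is \eqref{eq:phi}. The same applies to unitaries.
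\end{remark}

\subsection{Family higher invariants}

For Theorem~\ref{thm:2} we choose a Hilsum--Skandalis operator adapted to the
bundle. Let $Y_1,\dots,Y_k$ be vertical vector fields on $E$ that span every
vertical tangent space, and put $f_v=\exp(\sum v_jY_j)\circ f$. On a small
ball, $v\mapsto f_v(e)$ is a submersion into the fiber through $f(e)$, for
every $e\in E'$. So this choice is admissible for $f$, and also for its
restriction to each fiber. Let $T$ and $T_x$ be the resulting operators. Both
act along the fibers by smooth kernels of finite propagation. Since $T$
commutes with exterior multiplication by forms from the base,
\begin{equation}\label{eq:T}
T=\sum_{j\ge0}T^{(j)},\qquad T^{(j)}\text{ of bidegree }(j,-j),\qquad
T^{(0)}=(1\otimes T_x)_{x\in\wt B}.
\end{equation}

Applying \eqref{eq:primary} or Lemma~\ref{lem:rho} in each fiber gives a
datum
\[\fa=\big(t^{-1/2}D_x,\ \gamma_x,\ \Sigma_x(t),\ u\big)_{x\in\wt B}\]
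over $\cA$. Indeed, $\Sigma_x(t)$ is norm continuous in charts. So is the
resolvent of $D_x$, by the elliptic estimate. Invertibility is uniform
because $B\times[1,2]$ is compact and the squares are at least $1$ for
$t\ge2$. The family invariants are defined by the fiberwise versions of the
formulas of Section~\ref{sec:inv}, and the homotopies of Lemma~\ref{lem:rho}
are continuous in $x$. So $\Sig\fa$ is $[D^{sgn}_{E,B}]$ in the first case
and $\rho(f;B)$ in the second. Let $\fb=(s^{-1/2}D_B,\gamma_B,S_B,1)$, so
that $\Sig\fb=[D^{sgn}_B]$.

Now give $Z$ the metric $s\,g^B+t\,g^V$. Up to a scalar, the operator
$N_{s,t}$ that multiplies forms of bidegree $(p,p')$ by $s^{-p/2}t^{-p'/2}$
is a unitary from its space of $L^2$-forms onto $\cH$. It carries the Hodge
star of this metric to that of $g^B+g^V$. The components of $d$ have
bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$. So $d$ and $T$ are carried to
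\begin{equation}\label{eq:dst}
d_{s,t}=t^{-1/2}d^{0,1}+s^{-1/2}d^{1,0}+s^{-1}t^{1/2}d^{2,-1},\qquad
T_{s,t}=\sum_{j\ge0}(t/s)^{j/2}\,T^{(j)}.
\end{equation}
Here $d^{0,1}$ is $\gamma_B$ tensored with the differential of the fibers.
Put $D_{s,t}=d_{s,t}+d_{s,t}^*$. In the first case let $\Sigma_{s,t}=S_E$. In
the second, let $\Sigma_{s,t}=\alpha(\lambda(t))$, formed as in
\eqref{eq:alpha} from $S_{E'}$, $S_E$ and $T_{s,t}$.

\begin{proposition}\label{prop:lift}
The components of $\fb\times\fa$, paired with those of
$(D_{s,t},\gamma_Z,\Sigma_{s,t},u)$, form a signature datum $\mathfrak r$
over $\cR$. In the second case it is relative.
\end{proposition}

\begin{proof}
The algebraic relations, and the condition at $t=1$, are clear. In every
chart $\gamma_Z=\gamma^\times$ and $u=u^\times$, so these give multipliers of
$\cR$. Four points remain.

\paragraph{The resolvent lies in $\cW$.}
Let $d$ and $d'$ be two of the operators $d_{s,t}$, with de Rham operators
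$D$ and $D'$. Then $d'=VdV^{-1}$ with $V=N_{s',t'}N_{s,t}^{-1}$, so
\[d'-d=d'(1-V)+(V-1)d=(1-V^{-1})d'+d(V^{-1}-1).\]
Insert the first expression, and the adjoint of the second, into the
resolvent identity. Since $\|D\xi\|^2=\|d\xi\|^2+\|d^*\xi\|^2$, and likewise
for $D'$, we get
\[\|(D'+i)^{-1}-(D+i)^{-1}\|\le2\|V-1\|+2\|V^{-1}-1\|.\]
So $h(D_{s,t})$ is uniformly continuous on $[1,\infty)^2$ for each
$h\in C_0(\mathbb R)$. It is $G$-invariant, and locally compact by
ellipticity. If $\hat h$ is supported in $[-R,R]$, finite propagation speed
bounds its propagation by $CR\min(s,t)^{-1/2}$, and its propagation along
$\wt B$ by $Rs^{-1/2}$. Such $h$ are dense, so $(D_{s,t}+i)^{-1}\in\cW$.

\paragraph{The symbol of the resolvent.}
Fix $t$, $x$ and a chart at $x$. By \eqref{eq:tensor},
\[D^\times_x=s^{-1/2}D_B\otimes1+t^{-1/2}\gamma_B\otimes D_x.\]
The operators $D_{s,t}$ and $D^\times_x$ have the same commutator with any
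function on the base. So their difference is a $\Gamma$-invariant first-order
operator that differentiates only along the fibers. By \eqref{eq:dst}, over a
point $y$ it equals $t^{-1/2}\gamma_B\otimes(D_y-D_x)$, up to terms whose
coefficients are $O(s^{-1/2})$. Its coefficients are therefore
$O(\delta+s^{-1/2})$ on the $\delta$-ball about $x$.

Let $\chi$ be smooth and supported in this ball, with $0\le\chi\le1$ and
$\chi=1$ near $x$. Put
\[K=D_{s,t}\chi-\chi D^\times_x
=(D_{s,t}-D^\times_x)\chi+s^{-1/2}[D_B,\chi]\otimes1.\]
The two terms of $D^\times_x$ anticommute, so
$\|(1\otimes D_x)\xi\|\le t^{1/2}\|D^\times_x\xi\|$. The elliptic estimate on
the cocompact manifold $\wt Z_x$ now gives
\[\|K\xi\|\le(C\delta+C_\chi s^{-1/2})\,\|(D^\times_x+i)\xi\|\]
for compactly supported smooth $\xi$, with $C$ independent of $\delta$,
$\chi$ and $s$. These $\xi$ form a core for $D^\times_x$. Hence
\[\chi(D^\times_x+i)^{-1}-(D_{s,t}+i)^{-1}\chi=(D_{s,t}+i)^{-1}K(D^\times_x+i)^{-1}\]
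has norm at most $C\delta+C_\chi s^{-1/2}$. Compress to a neighborhood of $x$
on which $\chi=1$, and let $s\to\infty$ and then $\delta\to0$. This is
\eqref{eq:symbol}. So $(D^\times,D_{s,t})$ is an operator over $\cR$.

\paragraph{The symbol of $\Sigma_{s,t}$.}
The family $\Sigma_{s,t}$ is bounded, uniformly continuous and $G$-invariant.
Its propagation is finite, vanishes along $\wt B$, and vanishes altogether
for $t\ge2$. So it multiplies $\cW$. For a horizontal $p$-form $\xi$ and a
vertical $p'$-form $\xi'$ we have
$*(\xi\wedge\xi')=(-1)^{p'(m-p)}{*\xi}\wedge{*\xi'}$. Also
\[
i^{(p+p')(p+p'-1)+[(m+n)/2]}
=c\,(-1)^{pp'}\,i^{p(p-1)+[m/2]}\,i^{p'(p'-1)+[n/2]}.
\]
Hence $S_E=c\,S_B\otimes S_{F_y}\gamma_y^m$ over each $y\in\wt B$, and
likewise for $E'$. The operators $T_y$ preserve degree. So by \eqref{eq:T}
and \eqref{eq:dst}, for fixed $t$,
\[\Sigma_{s,t}=\big(c\,S_B\otimes\Sigma_y(t)\gamma_y^m\big)_{y\in\wt B}+O(s^{-1/2}).\]
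Since $\Sigma_y(t)$ is norm continuous in charts,
$(\Sigma^\times,\Sigma_{s,t})$ satisfies \eqref{eq:symbol}. Both components
commute with every $1_U$, so this is a multiplier of $\cR$.

\paragraph{Invertibility.}
Let $A_{s,t}=D_{s,t}\pm\Sigma_{s,t}$. In the first case, and for $t\ge2$ in
the second, $A_{s,t}^2\ge1$. It remains to treat $t\le2$ in the second case.
By Proposition~\ref{prop:alg}, there is $h\in C_c(\mathbb R)$, equal to $1$
near $0$, with $h(D^\times\pm\Sigma^\times)=0$. By the last two steps,
$h(A_{s,t})$ has symbol $0$, so it lies in $\cJ$. By uniform continuity there
is $s_0$ with $\|h(A_{s,t})\|<1$ for all $s\ge s_0$ and $t\le2$. This gives a
uniform spectral gap there. On the compact set $[1,s_0]\times[1,2]$ the
resolvent is continuous, and each $A_{s,t}$ is invertible by \eqref{eq:inv}
for the metric $s\,g^B+t\,g^V$. So the gap is uniform there too.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
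The class $\Sig\mathfrak r$ lies in $K_{m+n}(\cR)$ in the first case and in
$K_{m+n}(\cR_0)$ in the second. By Proposition~\ref{prop:alg},
\[q_*\Sig\mathfrak r=\Sig(\fb\times\fa)=k_{mn}\,[D^{sgn}_B]\times\Sig\fa.\]
By \eqref{eq:dst}, $D_{t,t}=t^{-1/2}D_Z$ and $T_{t,t}=T$. So $\Delta$ carries
$\mathfrak r$ to the datum of \eqref{eq:primary} for $E$ in the first case,
and to that of Lemma~\ref{lem:rho} for $f$ in the second. Thus
$\Delta_*\Sig\mathfrak r$ is $[D^{sgn}_E]$, respectively $\rho(f)$. Both
theorems now follow from \eqref{eq:phi}.
\end{proof}

\end{document}
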